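\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Kos}{Kos}
\numberwithin{equation}{section}

\title[Cohen--Macaulay moment varieties]{Cohen--Macaulay moment varieties characterize the\\ gamma and inverse Gaussian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

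\begin{document}

\begin{abstract}
Henriksson, Seccia and Yu showed that the moment varieties of the gamma and inverse Gaussian distributions are determinantal and Cohen--Macaulay, and asked which distributions have Cohen--Macaulay moment varieties. We strengthen their theorems to a characterization. For the family obtained by scaling and convolving any nonconstant nonnegative infinitely divisible distribution, and for any single $d\geq5$, the $d$th moment variety is Cohen--Macaulay if and only if it is that of the gamma or the inverse Gaussian distribution. The bound on $d$ is sharp: for $d=4$, the Cohen--Macaulay families form a quartic curve. We also settle the question for all Tweedie distributions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real random variable with cumulants $c_1,c_2,\ldots$, and put $K(t)=\sum_{r\geq1}c_rt^r/r!$. Adding $s$ independent copies of $X$ and multiplying the sum by $\theta$ gives a two-parameter family of distributions, with moment generating function
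\begin{equation}\label{eq:mgf}
\exp\bigl(sK(\theta t)\bigr)=\sum_{r\geq0}\theta^rp_r(s)\frac{t^r}{r!}.
\end{equation}
We call it the \emph{family generated by $X$}. If $X$ is infinitely divisible, then $s$ may be any positive real number. The moments $m_r=\theta^rp_r(s)$ are polynomials in the parameters, and the \emph{$d$th moment variety} $\M_d\subseteq\PP^d$ is the closure of the set of points $[m_0:\cdots:m_d]$. Its ideal records the relations among the first $d$ moments.

Many classical models have this form. The choice $K(t)=-\log(1-t)$ gives the gamma distributions, and $K(t)=1-\sqrt{1-2t}$ gives the inverse Gaussian distributions. The Gaussian distributions, the Tweedie distributions of a fixed index, and the compound Poisson distributions with jumps of a fixed shape are further examples.

\subsection*{Previous work on moment varieties}
Am\'endola, Faug\`ere and Sturmfels \cite{AFS16} proved that the moment varieties of the univariate Gaussian are determinantal and Cohen--Macaulay. The main theorems of Henriksson, Seccia and Yu \cite{HSY24} establish the same for the inverse Gaussian and gamma distributions. Those authors remark that they know of no distribution whose moment varieties fail to be Cohen--Macaulay, and they ask for a classification of the Cohen--Macaulay ones \cite[Problem~4.11]{HSY24}. Later work on these two distributions has concerned the identifiability of mixtures \cite{HRSY}, and we are not aware of progress on the classification. A question of a similar kind, for algebras generated by generalized power sums, was studied by Etingof and Rains \cite{ER}.

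\subsection*{Main contributions}
We solve the classification problem for the families \eqref{eq:mgf} with $c_1c_2c_{d-1}c_d\neq0$. This condition holds for every nonconstant nonnegative infinitely divisible $X$ with $d$ finite moments. Our main result (Theorem~\ref{thm:main}) says that, for each $d\geq5$, the variety $\M_d$ is Cohen--Macaulay if and only if it is one of the two varieties of \cite{HSY24}. The ``if'' part is their theorem, and the ``only if'' part is new. The two varieties are thus isolated points in a family with $d-2$ parameters. This cannot be seen from the affine charts $\{m_0\neq0\}$, which are isomorphic for all $X$ with nonzero cumulants.

For $d=4$, we show that Cohen--Macaulayness is equivalent to one explicit equation in the cumulants (Theorem~\ref{thm:four}). It follows that a Tweedie moment variety with $d\geq4$ is Cohen--Macaulay only in the Gaussian, gamma and inverse Gaussian cases (Corollary~\ref{cor:tweedie}). If all moment varieties are required to be Cohen--Macaulay, then the same three families are the only ones among all infinitely divisible distributions with nonzero mean and a moment generating function (Corollary~\ref{cor:all}). The cases that remain open are described in \S\ref{sec:future}.

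\subsection*{Applications of commutative algebra techniques}
The geometry of $\M_d$ along $\{m_0=0\}$ depends on the common and multiple roots of the polynomials $p_r$, which are hard to control. We avoid them by using local cohomology. The Cohen--Macaulay property forces a cubic relation among the moments of \emph{highest} order. The standard comparison of Koszul homology with local cohomology turns this relation into a cohomology class, and the class constrains the moments of \emph{lowest} order. The first of these constraints do not depend on $d$ and can be solved by hand.

\subsection*{Outline of the paper}
In \S\ref{sec:prelim}, we set up the coordinate ring and list the results that we quote. The main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:special}, we treat $d=4$ and particular classes of distributions, and \S\ref{sec:future} contains open problems.

\subsection*{Notation and conventions}
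Varieties are defined over $\CC$, and cumulants are real. As in \cite{HSY24}, a projective variety is called Cohen--Macaulay if its homogeneous coordinate ring is. Angle brackets denote linear spans over $\CC$, and $[s^n]f$ is the coefficient of $s^n$ in $f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moment and cumulant varieties}
The variety $\M_d$ depends only on $c_1,\ldots,c_d$, and \eqref{eq:mgf} defines it for any sequence of real numbers. We assume that $c_1c_2\neq0$. Replacing $c_r$ by $\alpha\beta^rc_r$ with $\alpha\beta\neq0$ does not change $\M_d$, so we \emph{normalize} the sequence by $c_1=c_2=1$. We then write $x=c_3$ and $y=c_4$. The first polynomials are
\begin{gather*}
p_0=1,\qquad p_1=s,\qquad p_2=s^2+s,\qquad p_3=s^3+3s^2+xs,\\
p_4=s^4+6s^3+(4x+3)s^2+ys,\qquad
p_5=s^5+10s^4+(10x+15)s^3+(5y+10x)s^2+c_5s.
\end{gather*}
For $r\geq1$, the polynomial $p_r$ is monic of degree $r$, and $p_r-c_rs$ is divisible by $s^2$ and depends only on $c_1,\ldots,c_{r-1}$.

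Let $S=\CC[m_0,\ldots,m_d]$, let $I\subseteq S$ be the prime ideal of $\M_d$, and let $R=S/I$. We view $R$ as a subring of $\CC[z,s,\theta]$ through $m_r=z\theta^rp_r(s)$. It is a bigraded domain of dimension $3$, where $m_r$ has \emph{degree} $1$ and \emph{weight} $r$. Moments and cumulants are polynomials in each other, so
\[R[1/m_0]=A[z^{\pm1}],\qquad\text{where }A=\CC[c_1s\theta,\,c_2s\theta^2,\ldots,c_ds\theta^d]\]
is the coordinate ring of the cumulant variety. We identify the part of $R$ of degree $2$ and weight $w$ with
\[W_w=\langle p_ip_j\mid i+j=w,\ 0\leq i,j\leq d\rangle\subseteq\CC[s].\]

\begin{lemma}\label{lem:quadrics}
The ideal $I$ contains no nonzero quadric.
\end{lemma}

\begin{proof}
We show that the products $p_ip_{w-i}$ with $0\leq i\leq w/2$ are linearly independent. We have
\[\sum_{i+j=w}p_i(s)p_j(s)\frac{t_1^it_2^j}{i!\,j!}=\sum_ks^kB_k(t_1,t_2),\]
where $B_k$ is the part of degree $w$ of $(K(t_1)+K(t_2))^k/k!$. For $0\leq l\leq w/2$, the form $B_{w-l}$ is congruent modulo $(t_1+t_2)^{w-2l+1}$ to a nonzero multiple of $(t_1+t_2)^{w-2l}(t_1^2+t_2^2)^l$. These $\lfloor w/2\rfloor+1$ forms are therefore independent, and the coefficient matrix of the products has full rank.
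\end{proof}

Write $\M_d^\Gamma$ and $\M_d^{\mathrm{IG}}$ for the gamma and inverse Gaussian moment varieties. Their normalized cumulants are $c_r=(r-1)!$ and $c_r=(2r-3)!!$, respectively.

\begin{theorem}[{\cite[Theorems~3.1 and 4.1]{HSY24}}]\label{thm:hsy}
For $d\geq3$, the prime ideals of $\M_d^\Gamma$ and $\M_d^{\mathrm{IG}}$ are generated by the maximal minors of the $3\times d$ matrices
\[\begin{pmatrix}0&m_1&2m_2&\cdots&(d-1)m_{d-1}\\ m_0&m_1&m_2&\cdots&m_{d-1}\\ m_1&m_2&m_3&\cdots&m_d\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}m_0^2&m_0&m_1&\cdots&m_{d-2}\\ 0&m_1&3m_2&\cdots&(2d-3)m_{d-1}\\ m_1^2&m_2&m_3&\cdots&m_d\end{pmatrix},\]
respectively, and both varieties are Cohen--Macaulay.
\end{theorem}

\subsection{Background on commutative algebra}
Let $\mm=(m_0,\ldots,m_d)\subseteq R$. We use the following facts from \cite{BH}. The ring $R$ is Cohen--Macaulay if and only if it is free over the subring generated by a homogeneous system of parameters. In that case every such system is a regular sequence, and $H^i_J(R)=0$ whenever $i$ is smaller than the height of the ideal $J$. If $I$, which has codimension $d-2$, is generated by the maximal minors of a $k\times(k+d-3)$ matrix, then $R$ is Cohen--Macaulay. We then call $\M_d$ \emph{determinantal}. In codimension $2$, the converse holds by the Hilbert--Burch theorem.

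For every ideal $J$ there is a long exact sequence \cite[Proposition~8.1.2]{BS}
\begin{equation}\label{eq:les}
\cdots\to H^i_{J+(m_0)}(R)\to H^i_J(R)\to H^i_J(R[1/m_0])\to H^{i+1}_{J+(m_0)}(R)\to\cdots.
\end{equation}
We also need Lichtenbaum's theorem \cite{Kle67}: on an irreducible variety of dimension $n$ that is not complete, $H^n$ of every coherent sheaf vanishes.

Finally, let $\check C$ be the \v Cech complex computing $H^\bullet_J(R)$, and let $\mathbf f$ be a sequence that generates an ideal with the same radical as $J$. The Koszul complex $\Kos(\mathbf f;-)$ is exact on each term of $\check C$ other than $\check C^0=R$. Hence
\begin{equation}\label{eq:koszul}
\Kos(\mathbf f;\check C)\to\Kos(\mathbf f;R)\quad\text{is a quasi-isomorphism.}
\end{equation}
In particular, if $H^i_J(R)=0$ for all $i\neq n$, then $H_j(\mathbf f;R)\cong H_{j+n}(\mathbf f;H^n_J(R))$.

\section{Cohen--Macaulay moment varieties}\label{sec:main}

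This section is devoted to the following characterization.

\begin{theorem}\label{thm:main}
Let $d\geq5$, and let $c_1,\ldots,c_d$ be real numbers with $c_1c_2c_{d-1}c_d\neq0$. The following are equivalent:
\begin{enumerate}
\item $\M_d$ is Cohen--Macaulay.
\item $\M_d$ is determinantal.
\item After normalization, either $c_r=(r-1)!$ for all $r\leq d$, or $c_r=(2r-3)!!$ for all $r\leq d$. That is, $\M_d=\M_d^\Gamma$ or $\M_d=\M_d^{\mathrm{IG}}$.
\end{enumerate}
\end{theorem}

If $X$ is nonconstant, nonnegative and infinitely divisible, then $c_1>0$, and $c_r$ for $r\geq2$ is the $r$th moment of a nonzero L\'evy measure on $(0,\infty)$. The hypothesis of the theorem is then automatic.

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from \S\ref{sec:prelim}. The proof of $(1)\Rightarrow(3)$ takes the next four subsections.

\subsection{A necessary condition}
We first translate the Cohen--Macaulay property into a statement about polynomials in one variable.

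\begin{proposition}\label{prop:transfer}
Let $d\geq4$ and $c_1c_2c_{d-1}c_d\neq0$, and suppose that $R$ is Cohen--Macaulay. Then $c_1,\ldots,c_d$ are all nonzero. Moreover, there are $u\in\{2,3\}$, a nonzero pair $(a,b)\in\CC^2$, equal to $(1,0)$ if $u=2$, and polynomials $v_2,\ldots,v_d\in\CC[s]$ such that:
\begin{enumerate}
\item[(i)] $v_r-(as^{-1}+bs^{-2})p_r$ has degree at most $r-u$;
\item[(ii)] $v_r(0)=0$ for $r>u$;
\item[(iii)] $Q_{ij}:=p_iv_j-p_jv_i$ lies in $W_{i+j-u}$ for all $2\leq i<j\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the cumulant variety.} Since $c_1c_2c_{d-1}c_d\neq0$, we have
\begin{align*}
A'&:=A[1/(s\theta)]=\CC[(s\theta)^{\pm1},\theta]=\langle s^j\theta^w\mid j\leq w\rangle,\\
A''&:=A[1/(s\theta^d)]=\CC[(s\theta^d)^{\pm1},\theta^{-1}]=\langle s^j\theta^w\mid w\leq dj\rangle.
\end{align*}
The ring $A$ is Cohen--Macaulay, because $A[z^{\pm1}]$ is a localization of $R$. Its system of parameters $s\theta,s\theta^d$ is therefore a regular sequence, and $A=A'\cap A''$. Thus $s\theta^r\in A$ for $1\leq r\leq d$, which forces $c_r\neq0$. The top local cohomology module of $A$ is
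\[E=\CC[s^{\pm1},\theta^{\pm1}]/(A'+A'')=\langle s^j\theta^w\mid dj<w<j\rangle.\]
All weights of $E$ are at most $-2$. Its part of weight $-2$ is $\langle s^{-1}\theta^{-2}\rangle$, and its part of weight $-3$ is $\langle s^{-1}\theta^{-3},s^{-2}\theta^{-3}\rangle$.

Let $J=(m_1,\ldots,m_d)\subseteq R$ be the ideal of the point $e_0=[1:0:\cdots:0]\in\M_d$. It has height $2$, so $H^i_J(R)=0$ for $i<2$. By Lichtenbaum's theorem, $H^3_J(R)=\bigoplus_nH^2(\M_d\setminus\{e_0\},\OO(n))=0$. Hence $N=H^2_J(R)$ is the only local cohomology module with support in $J$, and \eqref{eq:les} gives a bigraded exact sequence
\begin{equation}\label{eq:NEH}
0\to N\to E[z^{\pm1}]\to H^3_\mm(R)\to0.
\end{equation}
In particular, all weights of $N$ and of $H^3_\mm(R)$ are at most $-2$.

\emph{Step 2: $I$ contains a nonzero cubic of weight at least $3d-6$.} For general linear forms $\ell,\ell'$ in $m_1,\ldots,m_{d-2}$, the sequence $\mathbf f=(m_0,\,m_{d-1}-\ell,\,m_d-\ell')$ is a system of parameters of $R$. Give the three Koszul generators the weights $0$, $d-1$ and $d$. The Koszul differential does not increase weights, so the elements of weight at most $2d-3$ span a subcomplex $\Kos_{\leq}$.

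Let $\check C$ be the \v Cech complex on $m_0,\ldots,m_d$. Its only cohomology is $H^3_\mm(R)$, so it is exact in weights $\geq-1$. The Koszul generators have total weight $2d-1$, and hence $\Kos(\mathbf f;\check C)/\Kos_{\leq}(\mathbf f;\check C)$ is exact. By \eqref{eq:koszul}, the map $\Kos_{\leq}(\mathbf f;\check C)\to\Kos(\mathbf f;R)$ is a quasi-isomorphism. It factors through $\Kos_{\leq}(\mathbf f;R)$. Taking $H_0$, we see that $R/(\mathbf f)$ is spanned by monomials of weight at most $2d-3$.

We can therefore write $m_{d-2}^3\equiv g+h$ modulo $(\mathbf f)$ in $S$, where $g\in I$ is a cubic and $h$ involves only weights at most $2d-3$. The substitution $m_0\mapsto0$, $m_{d-1}\mapsto\ell$, $m_d\mapsto\ell'$ kills $\mathbf f$, fixes $m_{d-2}^3$, and does not increase weights. Since $3d-6>2d-3$, the cubic $g$ has a nonzero component of weight at least $3d-6$. This component lies in $I$.

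\emph{Step 3: a class in $N$.} By \eqref{eq:koszul}, there are bigraded isomorphisms
\[I/(m_1,\ldots,m_d)I\cong H_1(m_1,\ldots,m_d;R)\cong H_3(m_1,\ldots,m_d;N).\]
By Lemma~\ref{lem:quadrics}, the cubic from Step~2 is nonzero on the left. The module on the right is a subquotient of $\bigwedge^3\langle m_1,\ldots,m_d\rangle\otimes N$, and the first factor has degree $3$ and weights at most $3d-3$. So $N$ contains an element $\xi\neq0$ of degree $0$ and weight $-u\geq-3$. By Step~1, we have $u\in\{2,3\}$, and the image of $\xi$ in $E$ is represented by $\tilde\xi=(as^{-1}+bs^{-2})\theta^{-u}\neq0$. If $u=2$, then $b=0$, and we scale $\xi$ so that $a=1$.

\emph{Step 4: the polynomials $v_r$.} Let $U=\operatorname{Spec}R\setminus V(J)$. Then $\OO(U)=R$ and $H^1(U,\OO)=N$. The sheaf $\mathcal R$ of rational functions on $U$ is flasque, so $\xi$ is represented by a section $\varphi$ of $\mathcal R/\OO$, unique up to a global rational function. The open set $U\cap\{m_0\neq0\}$ is the union of the affine sets $U'=\operatorname{Spec}A'[z^{\pm1}]$ and $U''=\operatorname{Spec}A''[z^{\pm1}]$, and on this cover $\xi$ is given by the \v Cech cocycle $\tilde\xi$. We may therefore choose $\varphi$ to be $0$ on $U''$ and $\tilde\xi$ on $U'$.

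For $r\geq2$, the element $m_r\xi\in N$ has weight at least $-1$, so it is zero. Hence $m_r\varphi$ is the image of a rational function $\psi_r$. This implies
\[\psi_r-m_r\tilde\xi\in A'[z^{\pm1}],\qquad\psi_r\in A''[z^{\pm1}],\qquad m_i\psi_j-m_j\psi_i\in\OO(U)=R.\]
In particular, $\psi_r$ is a Laurent polynomial. The three conditions remain true if we replace $\psi_r$ by its component $z\theta^{r-u}v_r(s)$ of degree $1$ and weight $r-u$. The first then gives (i), and the third gives (iii). The second says that every exponent $j$ in $v_r$ satisfies $dj\geq r-u\geq-1$, so $v_r$ is a polynomial and (ii) holds.
\end{proof}

\begin{remark}\label{rem:gauge}
For $r\geq u$, adding a multiple of $p_{r-u}$ to $v_r$ preserves (i)--(iii). We always use this to arrange that $v_u(0)=0$. Then $Q_{ij}$ is divisible by $s^2$ for $u\leq i<j$. Since no $p_r$ with $r\leq d$ is divisible by $s^2$, such a $Q_{ij}$ is a combination of products $p_kp_l$ with $k,l\geq1$.
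\end{remark}

For $u=3$, these conventions and a further adjustment of $v_4$ give
\begin{equation}\label{eq:v}
v_2=as+a+b,\qquad v_3=as^2+(3a+b)s,\qquad v_4=as^3+(6a+b)s^2.
\end{equation}

\subsection{The gamma distribution}
The gamma distribution is detected by evaluating at $s=-1$.

\begin{lemma}\label{lem:gamma}
In Proposition~\ref{prop:transfer}, if $u=2$ or $x=2$, then $c_r=(r-1)!$ for all $r\leq d$.
\end{lemma}

\begin{proof}
We prove by induction that $p_r(-1)=0$ for $2\leq r\leq d$. This suffices, since it means that $\exp(-K(t))\equiv1-t$ modulo $t^{d+1}$. The claim holds for $r=2$. If it holds for $2,\ldots,r-1$, then every product $p_kp_l$ with $k,l<r$ and $k+l\geq3$ vanishes at $-1$.

Suppose that $u=2$, so that $v_2=s$. For $r\geq3$, Remark~\ref{rem:gauge} shows that $Q_{2r}$ is a combination of such products. Hence $0=Q_{2r}(-1)=p_r(-1)$.

Suppose that $u=3$ and $x=2$. Then $p_3(-1)=0$. For $r\geq4$, both $Q_{2r}\in W_{r-1}$ and $Q_{3r}\in W_r$ are combinations of such products. Hence $p_r(-1)v_2(-1)=p_r(-1)v_3(-1)=0$. The values $v_2(-1)=b$ and $v_3(-1)=-2a-b$ are not both zero, so $p_r(-1)=0$.
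\end{proof}

\subsection{The third and fourth cumulants}
In this subsection, $u=3$, $x\neq2$ and $xy\neq0$. From \eqref{eq:v} we compute
\begin{align}
Q_{23}&=b(x-2)p_1^2-x(a+b)p_0p_2,\label{eq:Q23}\\
-Q_{24}&=\bigl((4x+3)a+5b\bigr)s^3+\bigl(ya+(4x+3)(a+b)\bigr)s^2+y(a+b)s,\notag\\
-Q_{34}&=\bigl((3x+3)a+3b\bigr)s^4+\bigl((y+6x+9)a+(3x+3)b\bigr)s^3+y(3a+b)s^2.\notag
\end{align}
A polynomial $q_3s^3+q_2s^2+q_1s$ lies in $W_3$ if and only if $x(q_2-q_3)=2q_1$. A polynomial $q_4s^4+q_3s^3+q_2s^2$ lies in $W_4$ if and only if it lies in $\langle p_1p_3,p_2^2\rangle$, that is, $q_2=(3-2x)q_4+(x-1)q_3$. Put
\[C=xy-4y+6x,\qquad D=y-3x^2+6x-6.\]
The conditions $Q_{24}\in W_3$ and $Q_{34}\in W_4$ are then equivalent to
\begin{equation}\label{eq:linear}
(x-2)y\,a=2(y-2x^2+x)\,b\qquad\text{and}\qquad Ca=Db.
\end{equation}
This system has a nonzero solution if and only if $(x-2)yD-2(y-2x^2+x)C$ vanishes. Expanded, this determinant is
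\begin{equation}\label{eq:delta}
\Delta(x,y)=(6-x)y^2+(x^3-6x^2-22x+12)y+12x^2(2x-1).
\end{equation}
The next lemma rules out some degenerate situations. We write $P_r=p_r/s$.

\begin{lemma}\label{lem:nondeg}
Suppose that $x\neq2$ and $xy\neq0$, and that $(a,b)\neq0$ satisfies \eqref{eq:linear}. Then:
\begin{enumerate}
\item $b$, $a+b$ and $C$ are nonzero.
\item $P_3$ and $P_4$ are coprime, and $Q_{34}$ is not a multiple of $p_1p_3$.
\item $P_4$, $P_2P_3$, $sP_3$, $sP_2^2$ form a basis of the polynomials of degree at most $3$.
\item The products $p_1p_3p_4$, $p_2^2p_4$, $p_1^2p_2p_4$, $p_2p_3^2$, $p_1^2p_3^2$, $p_1p_2^2p_3$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b=0$, the first equation gives $a=0$. If $a=-b$, it gives $y=4x-2$, and the second equation becomes $0=C+D=x(x-2)$. If $C=0$, then $D=0$, which contradicts the identity $C-(x-4)D=3(x-2)^3$.

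(2) We have
\begin{equation}\label{eq:remainder}
P_4\equiv3(x-2)s+y-3x\quad\text{and}\quad sP_2^2\equiv(4-x)s+x\pmod{P_3}.
\end{equation}
A common root $\sigma$ of $P_3$ and $P_4$ is therefore real. It is not $0$ or $-1$, since $P_3(0)=x$ and $P_3(-1)=x-2$. Solving for the cumulants gives $x=-\sigma(\sigma+3)$ and $y=3\sigma(\sigma^2+2\sigma-1)$, and hence
\[y-2x^2+x=(x-2)\sigma(2\sigma+3),\qquad D=3(x-2)(\sigma+1)^2,\qquad C=\sigma D.\]
The second equation of \eqref{eq:linear} gives $b=\sigma a$, and the first then gives $\sigma^2=-3$, a contradiction. If $Q_{34}$ were a multiple of $p_1p_3$, then $P_3$ would divide $P_4\cdot(as+3a+b)$, which is now impossible.

(3) The two remainders in \eqref{eq:remainder} have determinant $C\neq0$.

(4) After division by $s^3$, a relation reads $P_4g=P_3h$, where $g$ is a combination of $P_3,P_2^2,sP_2$ and $h$ is a combination of $P_2P_3,sP_3,sP_2^2$. By (2), $h$ is a scalar multiple of $P_4$. By (3), the combination $h$ is trivial. So $g=0$, and $P_3,P_2^2,sP_2$ are independent because $P_3(-1)\neq0$.
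\end{proof}

When $d\geq5$, the polynomial $v_5$ is also available. It forces a three-term recurrence.

\begin{lemma}\label{lem:recurrence}
In Proposition~\ref{prop:transfer}, let $d\geq5$, $u=3$ and $x\neq2$. There are constants $\alpha_r\neq0$ and $\beta_r$, with $\beta_2=1$, such that the vectors $(p_r)$, $(\alpha_rp_{r-1})$ and $(\beta_rp_{r-2})$, indexed by $2\leq r\leq5$, are linearly dependent over $\CC(s)$.
\end{lemma}

\begin{proof}
By adding a multiple of $p_1$ to $v_4$, we remove the term $p_1p_5$ from $Q_{45}$. By adding a multiple of $p_2$ to $v_5$, we remove the term $p_2^2$ from $Q_{25}$. By Remark~\ref{rem:gauge}, each $Q_{ij}$ with $2\leq i<j\leq5$ now has only two possible terms:
\[Q_{ij}=q_{ij}\,p_{i-1}p_{j-2}-q_{ji}\,p_{j-1}p_{i-2},\qquad q_{ij},q_{ji}\in\CC.\]
The coefficient of $s$ in $Q_{2j}$ gives $q_{j2}=(a+b)c_j/c_{j-1}$, and \eqref{eq:Q23} gives $q_{23}=b(x-2)$. The change in $v_4$ alters $Q_{34}$ only by a multiple of $p_1p_3$. By Lemma~\ref{lem:nondeg}, the numbers $q_{32},q_{42},q_{52},q_{23},q_{34}$ are therefore nonzero.

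The $Q_{ij}$ are the minors of a $2\times4$ matrix, so they satisfy the Pl\"ucker relation
\[Q_{23}Q_{45}-Q_{24}Q_{35}+Q_{25}Q_{34}=0.\]
For $\{i,j,k,l\}=\{2,3,4,5\}$, the product $p_{i-1}p_{j-1}p_{k-2}p_{l-2}$ occurs in this relation with coefficient $\pm(q_{ik}q_{jl}-q_{il}q_{jk})$. The six choices of $\{i,j\}$ give the six products of Lemma~\ref{lem:nondeg}(4). Hence $q_{ik}q_{jl}=q_{il}q_{jk}$.

Put $\beta_2=1$ and $\alpha_j=q_{j2}$ for $j\geq3$. The equations with $k=2$ show that, for $l\geq3$, the number $\beta_l=q_{il}/\alpha_i$ does not depend on $i\in\{3,4,5\}\setminus\{l\}$. The equations with $i=2$ then give $q_{2k}\beta_l=q_{2l}\beta_k$ for $k,l\geq3$. Since $\beta_4\neq0$, there is an $\alpha_2$ with $q_{2k}=\alpha_2\beta_k$, and $\alpha_2\neq0$ since $q_{23}\neq0$. Thus $q_{ij}=\alpha_i\beta_j$ for all $i\neq j$, which means that
\[(p_r)\wedge(v_r)=(\alpha_rp_{r-1})\wedge(\beta_rp_{r-2}).\]
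Taking the exterior product with $(p_r)$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:xy}
In Proposition~\ref{prop:transfer}, if $d\geq5$, $u=3$ and $x\neq2$, then $(x,y)=(3,15)$.
\end{proposition}

\begin{proof}
We expand in $\varepsilon=1/s$. Let $\rho_r=p_r/(sp_{r-1})$. For $1\leq r\leq5$, division gives, modulo $\varepsilon^4$,
\[\rho_r\equiv1+(r-1)\varepsilon+(x-2)\tbinom{r-1}{2}\varepsilon^2+\Bigl((y-9x+12)\tbinom{r-1}{3}-(x-2)\tbinom{r-1}{2}\Bigr)\varepsilon^3.\]
Let $T$ be the subring of $\CC[r,\varepsilon]/(\varepsilon^4)$ spanned by the monomials $r^j\varepsilon^k$ with $j\leq k$. The \emph{symbol} is the ring homomorphism $T\to\CC[\tau]/(\tau^4)$ that sends $r^k\varepsilon^k$ to $\tau^k$ and the other monomials to $0$. An element of $T$ that vanishes for $r=2,3,4,5$ is zero, since it has degree at most $3$ in $r$. We regard $\rho_r$ and $1/\rho_{r-1}$ as elements of $T$. Their symbols are $\rho$ and $1/\rho$, where
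\[\rho=1+\tau+\tfrac12(x-2)\tau^2+\tfrac16(y-9x+12)\tau^3.\]

By Lemma~\ref{lem:recurrence}, there are $f_0,f_1,f_2\in\CC[[\varepsilon]]$, not all with zero constant term, such that
\begin{equation}\label{eq:three}
f_0\rho_r+\alpha_rf_1+\beta_rf_2/\rho_{r-1}=0\qquad\text{for }r=2,3,4,5.
\end{equation}
Setting $r=2$ and $\varepsilon=0$ shows that at least two of the $f_i$ are units.

Suppose that all three are units. Put $G=f_0\rho_r/f_1$ and $H=f_2/(f_1\rho_{r-1})$, and let $G_k,H_k\in\CC[r]$ be their coefficients of $\varepsilon^k$. For $k=1,2$ and the four values of $r$, we have $G_k+\beta_rH_k=0$. So the polynomial $G_1H_2-G_2H_1$, which has degree at most $3$, is zero. Up to nonzero scalars, the symbols of $G$ and $H$ are $1+\tau+\eta\tau^2+\cdots$ and $1-\tau+(1-\eta)\tau^2+\cdots$, with $\eta=(x-2)/2$. The coefficient of $r^3$ is thus a nonzero multiple of $(1-\eta)+\eta=1$, a contradiction.

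Hence exactly one $f_i$, which we call $f$, is not a unit. The constant terms of the other two summands in \eqref{eq:three} cancel, and they are nonzero because $\alpha_r\neq0$. Dividing by one of them gives
\[gF-g'F'=\gamma_rfF''\qquad\text{for }r=2,3,4,5.\]
Here $(F,F',F'')$ is a fixed permutation of $(\rho_r,1,1/\rho_{r-1})$, the series $g,g'\in1+\varepsilon\CC[[\varepsilon]]$ do not depend on $r$, and $\gamma_r\in\CC$. The coefficient of $\varepsilon$ on the left has degree exactly $1$ in $r$. So $[\varepsilon]f\neq0$, and $\gamma_r$ is given by a polynomial of degree $1$ in $r$. Then $\gamma_rf\in T$, and its symbol is a multiple of $\tau$. Taking symbols leaves three possibilities modulo $\tau^4$:
\begin{align*}
\rho-1&=\tau/\rho, &\rho&=1+\tau-\tau^2+2\tau^3, &(x,y)&=(0,0);\\
\rho-1/\rho&=2\tau, &\rho&=1+\tau+\tfrac12\tau^2, &(x,y)&=(3,15);\\
1-1/\rho&=\tau\rho, &\rho&=1+\tau+2\tau^2+5\tau^3, &(x,y)&=(6,72).
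\end{align*}
The first is excluded because $x\neq0$, and the last because $\Delta(6,72)=-3888\neq0$.
\end{proof}

\subsection{The inverse Gaussian distribution}
It remains to determine the higher cumulants. Let $\bar p_r$ denote the polynomials $p_r$ of the inverse Gaussian distribution. They are Bessel polynomials in the form studied by Carlitz \cite{Car57}, and they satisfy $\bar p_r=(2r-3)\bar p_{r-1}+s^2\bar p_{r-2}$ for $r\geq2$; see \cite[\S3]{HSY24}. In particular, for $r\geq2$, the polynomial $\bar p_r$ is a scalar multiple of $s+s^2$ modulo $s^3$.

\begin{lemma}\label{lem:bessel}
For $w\geq4$, the polynomial $2s^3+3s^2$ is not a linear combination of the products $\bar p_i\bar p_j\bar p_k$ with $i+j+k=w$ and $0\leq i,j,k\leq w-2$.
\end{lemma}

\begin{proof}
We claim that for every such combination $f$ there is a polynomial $g$ of degree at most $w$, divisible by $s^2$, with
\begin{equation}\label{eq:fg}
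[s^n]e^{-s}g=-[s^n]e^{-3s}f\quad(n=2,4,\ldots,2w-2),\qquad[s^3]e^{-s}g=-3\,[s^3]e^{-3s}f.
\end{equation}
By linearity, we may assume that $f=\bar p_i\bar p_j\bar p_k$. Write $h^*(s)=h(-s)$, and put
\[g=\bar p_i^*\bar p_j\bar p_k+\bar p_i\bar p_j^*\bar p_k+\bar p_i\bar p_j\bar p_k^*,\qquad L_r=e^{-s}\bar p_r+e^s\bar p_r^*.\]
By \eqref{eq:mgf}, we have $\sum_rL_rt^r/r!=2\cosh(s\sqrt{1-2t})=2\sum_ns^{2n}(1-2t)^n/(2n)!$, so $L_r$ is divisible by $s^{2r}$. The product $L_iL_jL_k$ is twice the even part of $e^{-3s}f+e^{-s}g$, and it is divisible by $s^{2w}$. This proves \eqref{eq:fg} for even $n$.

If $i,j,k\geq1$, then $f\equiv\lambda s^3$ and $g\equiv-3\lambda s^3$ modulo $s^4$ for some $\lambda$. Otherwise, one index is $0$ and the other two are at least $2$. Then $f\equiv\lambda(s^2+2s^3)$ and $g\equiv\lambda(-s^2+2s^3)$ modulo $s^4$. In both cases $s^2$ divides $g$ and the last equation in \eqref{eq:fg} holds, which proves the claim.

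Now suppose that \eqref{eq:fg} holds for $f=2s^3+3s^2$. For $n\geq2$, we have
\[[s^n]e^{-3s}f=\frac{(-1)^n}{(n-2)!}\,3^{n-3}(13-2n),\qquad[s^n]e^{-s}g=-\frac{(-1)^n}{(n-2)!}\,\gamma(n),\]
where $\gamma$ is a polynomial of degree at most $w-2$. Put $h(k)=3\gamma(2k+2)$. Then \eqref{eq:fg} says that $h(k)=9^k(9-4k)$ for $k=0,\ldots,w-2$, and that $h(1/2)=63$. For $k\leq w-2$, the $k$th forward difference of $h$ at $0$ is $9\cdot8^k(1-k/2)$. Newton's interpolation formula therefore gives
\[7=\sum_{k=0}^{w-2}\binom{1/2}{k}8^k\Bigl(1-\frac k2\Bigr).\]
The terms with $k=0,1,2$ are $1,2,0$. For $k\geq3$, the number $4^k\binom{1/2}{k}$ is twice a Catalan number up to sign, so the $k$th term is an integer divisible by $2^k$. The sum is thus congruent to $3$ modulo $8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and apply Proposition~\ref{prop:transfer}. If $u=2$ or $x=2$, then (3) holds by Lemma~\ref{lem:gamma}. Otherwise $(x,y)=(3,15)$ by Proposition~\ref{prop:xy}, so $p_r=\bar p_r$ for $r\leq4$. The first equation in \eqref{eq:linear} gives $a=0$, and hence $Q_{23}=-b(2s^2+3s)$ with $b\neq0$.

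Let $5\leq r\leq d$, and suppose that $p_j=\bar p_j$ for $j<r$. Then $p_r=\bar p_r+\delta s$ with $\delta=c_r-(2r-3)!!$. The identity $p_2Q_{3r}-p_3Q_{2r}+p_rQ_{23}=0$ becomes
\[-\delta b\,(2s^3+3s^2)=\bar p_3Q_{2r}-\bar p_2Q_{3r}-\bar p_rQ_{23}.\]
By (iii) and Remark~\ref{rem:gauge}, the three quadrics on the right involve only $p_0,\ldots,p_{r-1}$. So the right side is a combination of products $\bar p_i\bar p_j\bar p_k$ with $i+j+k=r+2$ and $i,j,k\leq r$. Lemma~\ref{lem:bessel} gives $\delta=0$, and (3) follows by induction.
\end{proof}

\section{Moment varieties of infinitely divisible distributions}\label{sec:special}

We now treat the remaining value $d=4$ and apply the classification to specific distributions. There is nothing to classify for $d=3$, since $\M_3$ is a hypersurface.

\subsection{The fourth moment variety}
Here the necessary condition found in \S\ref{sec:main} is also sufficient.

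\begin{theorem}\label{thm:four}
Let the normalized cumulants be $1,1,x,y$ with $xy\neq0$. Then $\M_4$ is Cohen--Macaulay, or equivalently determinantal, if and only if
\[(6-x)y^2+(x^3-6x^2-22x+12)y+12x^2(2x-1)=0.\]
\end{theorem}

\begin{proof}
The polynomial is $\Delta$ from \eqref{eq:delta}, and $\Delta(2,y)=4(y-6)^2$. Suppose that $\M_4$ is Cohen--Macaulay. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:gamma}, either $(x,y)=(2,6)$ or \eqref{eq:linear} has a nonzero solution. In both cases $\Delta=0$.

Conversely, let $\Delta=0$. If $x=2$, then $\M_4=\M_4^\Gamma$. Otherwise, choose a nonzero solution of \eqref{eq:linear}, and define $v_2,v_3,v_4$ by \eqref{eq:v}. We show that four monomials lie in the ideal $(m_0,m_3,m_4)$ of $R$.
\begin{itemize}
\item For $m_2^3$, use $p_2Q_{34}-p_3Q_{24}+p_4Q_{23}=0$. By Lemma~\ref{lem:nondeg}(2), the term $p_2^2$ occurs in $Q_{34}$.
\item For $m_1^4$, use the cumulant relation $m_1(m_0^2m_3-3m_0m_1m_2+2m_1^3)=x(m_0m_2-m_1^2)^2$.
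\item By Lemma~\ref{lem:nondeg}(3), we have $m_1^3m_2\in\langle m_0^2m_1m_4,\,m_0^2m_2m_3,\,m_0m_1^2m_3,\,m_0m_1m_2^2\rangle$.
\item Since $P_3$ and $P_4$ are coprime, the quartic $s^2P_2^2$ lies in $P_4\langle P_2,s\rangle+P_3\langle P_3,sP_2,s^2\rangle$. Hence $m_1^2m_2^2\in m_4\langle m_0^2m_2,m_0m_1^2\rangle+m_3\langle m_0^2m_3,m_0m_1m_2,m_1^3\rangle$.
\end{itemize}
Exactly nine monomials in $m_1,m_2$ are divisible by none of these four. So $R$ is generated by nine elements as a module over $\CC[m_0,m_3,m_4]$. The fraction fields of these two rings are $\CC(z,s,\theta)$ and $\CC(z,\,\theta p_4/p_3,\,p_3^4/p_4^3)$. The rank of the module is therefore the degree of the rational function $p_3^4/p_4^3=sP_3^4/P_4^3$, which is $9$. Hence the module is free, and $R$ is Cohen--Macaulay.
\end{proof}

\begin{example}
Let $K(t)=t/2+t/(2-2t)$. This is a compound Poisson distribution with exponential jumps and a positive drift. Its cumulants are $1,1,3,12,60,\ldots$, and $\Delta(3,12)=0$. So $\M_4$ is Cohen--Macaulay, while $\M_d$ is not for any $d\geq5$. The bound on $d$ in Theorem~\ref{thm:main} is thus sharp, even for nonnegative infinitely divisible distributions.
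\end{example}

\subsection{Tweedie distributions}
The \emph{Tweedie distributions} of index $p\in(-\infty,0]\cup[1,\infty)$ form the exponential dispersion model with mean $\mu$ and variance $\phi\mu^p$ \cite{Jor97}. The indices $0,1,2,3$ give the Gaussian, scaled Poisson, gamma and inverse Gaussian distributions.

\begin{corollary}\label{cor:tweedie}
Let $d\geq4$. The $d$th moment variety of the Tweedie distributions of index $p$ is Cohen--Macaulay if and only if $p\in\{0,2,3\}$.
\end{corollary}

\begin{proof}
The Gaussian moment varieties are Cohen--Macaulay by \cite[\S2]{AFS16}, so let $p\neq0$. The cumulants satisfy $\kappa_1=\mu$ and $\kappa_{r+1}=\phi\mu^p\,\partial\kappa_r/\partial\mu$. With $\theta=\phi\mu^{p-1}$ and $s=\mu/\theta$, this gives $\kappa_r=c_rs\theta^r$, where $c_1=1$ and $c_{r+1}=((r-1)(p-1)+1)c_r$. All $c_r$ are nonzero, and $(x,y)=(p,\,p(2p-1))$. Since
\[\Delta\bigl(p,\,p(2p-1)\bigr)=-p(2p-1)(p-2)^2(p-3),\]
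the claim follows from Theorems~\ref{thm:main} and \ref{thm:four}.
\end{proof}

\begin{remark}
The factorial moments of a mixed Poisson distribution are the moments of its mixing distribution, so the two families have linearly isomorphic moment varieties. The moment varieties of the negative binomial ($p=2$) and Poisson--inverse Gaussian ($p=3$) distributions are therefore determinantal. Those of the Neyman type A ($p=1$) and P\'olya--Aeppli ($p=3/2$) distributions are not Cohen--Macaulay for $d\geq4$.
\end{remark}

\subsection{Distributions on the real line}
If an infinitely divisible $X$ takes both signs, then some odd cumulants may vanish. No condition on the higher cumulants is needed if we consider all $d$ at once.

\begin{corollary}\label{cor:all}
Let $X$ be nonconstant and infinitely divisible, with nonzero mean and a moment generating function that is finite near $0$. Then $\M_d$ is Cohen--Macaulay for all $d\geq3$ if and only if $X$ or $-X$ has a Gaussian, gamma or inverse Gaussian distribution.
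\end{corollary}

\begin{proof}
Sufficiency follows from \cite{AFS16} and Theorem~\ref{thm:hsy}. For necessity, suppose that $X$ is not Gaussian. By Kolmogorov's form of the L\'evy--Khintchine formula, $c_2,c_3,\ldots$ are the moments of order $0,1,\ldots$ of a finite measure $\nu$ that is not concentrated at $0$. So all even cumulants are positive. If infinitely many odd cumulants are nonzero, then Theorem~\ref{thm:main} applies for infinitely many $d$. It determines all normalized cumulants, and hence $X$ or $-X$ is gamma or inverse Gaussian.

Suppose instead that only finitely many odd cumulants are nonzero. Since $K$ converges near $0$, the Fourier transform of $\nu$ is analytic on the real line. Its odd part is a bounded polynomial, and therefore zero. After normalization we thus have $x=c_5=0$ and $y>0$. We show that $\M_5$ is not Cohen--Macaulay. Here
\[P_4=s^3+6s^2+3s+y,\qquad p_5\equiv-4s^4(s+5)\pmod{P_4}.\]
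As $P_4(0)=y$ and $P_4(-5)=y+10$ are nonzero, $p_4$ and $p_5$ have no common root other than $0$.

We claim that $m_0,m_4,m_5$ is a system of parameters. If not, the locus $m_0=m_4=m_5=0$ in $\M_5$ is nonempty and stable under scaling $\theta$, so it contains the $i$th coordinate point for some $i\in\{1,2,3\}$. Approach this point along the parameterization, in such a way that $s$ converges in $\PP^1$. At the limit, the functions $m_0^{r-i}m_r^i/m_i^r=p_r^i/p_i^r$ vanish for $r=4,5$. But $p_4^i/p_i^4$ equals $1$ at $\infty$ and has a pole at $0$, and any other limit would be a common root of $p_4$ and $p_5$. This proves the claim.

Assume that $R$ is Cohen--Macaulay, so that $m_4,m_5,m_0$ is a regular sequence. The ring $A=\CC[s\theta,s\theta^2,s\theta^4]$ has a single relation, of weight $6$. Hence the Hilbert series of $A/(\theta^4p_4,\theta^5p_5)$ by weight is $(1-t^6)(1-t^5)/((1-t)(1-t^2))$, a polynomial of degree $8$. The element $m_3^3$ has weight $9$, so it lies in $(m_4,m_5)R[1/m_0]$, and therefore in $(m_4,m_5)R$. It follows that $p_3^3\in\langle p_2^2p_5,\,p_1p_3p_5\rangle$ modulo $P_4$. Cancelling $s^6$, we obtain constants $\gamma,\delta,\lambda$ with
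\[(s+3)^3+(s+5)\bigl(\gamma(s+1)^2+\delta s(s+3)\bigr)=\lambda P_4.\]
The coefficients of $s^3,s^2,s$ give $(\gamma,\delta,\lambda)=(-3,0,-2)$. The constant term then gives $y=-6$, a contradiction.
\end{proof}

Symmetric distributions have mean zero, but they reduce to Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:symmetric}
Let $d\geq10$, and let $X$ be nonconstant, symmetric, infinitely divisible and not Gaussian, with $d$ finite moments. Then $\M_d$ is Cohen--Macaulay if and only if, for some $\alpha,\beta>0$,
\[K(t)\equiv-\alpha\log(1-\beta t^2)\quad\text{or}\quad K(t)\equiv\alpha\bigl(1-\sqrt{1-2\beta t^2}\,\bigr)\pmod{t^{d+1}}.\]
These series belong to the symmetric variance-gamma and normal inverse Gaussian distributions.
\end{corollary}

\begin{proof}
Write $K(t)=\widetilde K(t^2)$. By \eqref{eq:mgf}, the odd moments vanish, and $m_{2r}$ is a constant multiple of the $r$th moment for $\widetilde K$ at the parameters $(s,\theta^2)$. So $\M_d$ is linearly isomorphic to the moment variety of order $\lfloor d/2\rfloor\geq5$ for $\widetilde K$. The coefficients of $\widetilde K$ are positive, and Theorem~\ref{thm:main} applies.
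\end{proof}

\section{Future directions}\label{sec:future}

Our results answer \cite[Problem~4.11]{HSY24} for the families \eqref{eq:mgf} with $c_1c_2c_{d-1}c_d\neq0$. They do not cover other polynomial families, such as general location--scale families. Two cases of \eqref{eq:mgf} also remain open.

\subsection{Vanishing cumulants}
The Gaussian distribution shows that the hypothesis $c_{d-1}c_d\neq0$ cannot simply be deleted from Theorem~\ref{thm:main}. Without it, the module $E$ can have weights greater than $-2$, and Step~4 of Proposition~\ref{prop:transfer} need not apply to small $r$. Corollary~\ref{cor:all} gets around this only by letting $d$ vary.

\begin{problem}
For a fixed large $d$, is the Gaussian moment variety the only Cohen--Macaulay $\M_d$ with $c_1c_2\neq0$ and $c_{d-1}c_d=0$?
\end{problem}

\subsection{Distributions with mean zero}
If $c_1=0$, then $m_1$ vanishes on $\M_d$ and $p_r$ has degree at most $r/2$. Neither the proof of Lemma~\ref{lem:quadrics} nor the computations of \S\ref{sec:main} carry over, and Corollary~\ref{cor:symmetric} covers only the symmetric case.

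\begin{problem}
Determine the asymmetric infinitely divisible distributions with mean zero for which all the varieties $\M_d$ are Cohen--Macaulay.
\end{problem}

\end{document}
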